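\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Squares of expanders, Hadamard spaces and random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Mendel and Naor: some Hadamard space admits an expander sequence although random regular graphs are not expanders with respect to it, and some sequence of $3$-regular graphs is an expander sequence with respect to random regular graphs. Our graphs are obtained from the square of an arbitrary classical expander by adding edges that exchange the two coordinates and then reducing the degree. They satisfy a Poincar\'e inequality, with a universal constant, with respect to every graph metric truncated at its girth. In particular, they are expanders with respect to all $CAT(0)$ cones over graphs.
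\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple unless we say otherwise. We write $V_G$, $E_G$ and $d_G$ for the vertex set, the edge set and the path metric of a graph $G$. When a regular graph is understood, $\E_{u,v}$ and $\Prob_{u,v}$ refer to two independent uniformly random vertices, while $\E_{u\sim v}$ and $\Prob_{u\sim v}$ refer to a uniformly random oriented edge. The notation $A\lesssim B$ hides a universal constant factor.

Given a regular graph $G$, a metric space $(X,d_X)$ and $p\in\{1,2\}$, let $\gamma(G,d_X^p)$ be the best constant $\gamma\in[0,\infty]$ in the Poincar\'e inequality
\begin{equation}\label{eq:gamma}
\forall\, f:V_G\to X,\qquad \E_{u,v}\,d_X\big(f(u),f(v)\big)^p\le \gamma\cdot \E_{u\sim v}\,d_X\big(f(u),f(v)\big)^p.
\end{equation}
Regular graphs $\{G_n\}_{n=1}^\infty$ of a fixed degree form an \emph{expander sequence with respect to $X$} if $|V_{G_n}|\to\infty$ and $\sup_n\gamma(G_n,d_X^2)<\infty$. The case $X=\R$ is the classical notion, because $\gamma(G,d_\R^2)$ is the reciprocal of the normalized spectral gap of $G$.

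Naor and Silberman~\cite{NS11} asked whether a Hadamard space (a complete $CAT(0)$ space) that admits one expander sequence must admit every classical one. Mendel and Naor~\cite{MN15} showed that the answer is negative, and that even random regular graphs can fail. We reprove the two main theorems of their paper. For $d\ge3$, let $\mathcal G_{n,d}$ be the uniform measure on the $d$-regular graphs with vertex set $\{1,\ldots,n\}$. Limits are taken with $d$ fixed and $nd$ even.

\begin{theorem}[{\cite[Theorem~1.1]{MN15}}]\label{thm:1}
There are a Hadamard space $(X,d_X)$, a constant $c>0$ and $3$-regular graphs $\{G_n\}_{n=1}^\infty$ with $|V_{G_n}|\to\infty$ such that $\sup_n\gamma(G_n,d_X^2)<\infty$, while for every $d\ge 3$,
$$
\lim_{n\to\infty}\mathcal G_{n,d}\left(\left\{H:\ \gamma(H,d_X^2)\ge c(\log_dn)^2\right\}\right)=1.
$$
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{MN15}}]\label{thm:2}
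There are a universal constant $\Gamma$ and $3$-regular graphs $\{G_n\}_{n=1}^\infty$ satisfying
\begin{equation}\label{eq:sizes}
\lim_{n\to\infty}|V_{G_n}|=\infty\qquad\text{and}\qquad \sup_{n\in\N}\frac{|V_{G_{n+1}}|}{|V_{G_n}|}<\infty,
\end{equation}
such that for every $d\ge3$,
$$
\lim_{m\to\infty}\mathcal G_{m,d}\Big(\Big\{H:\ H\text{ is connected and }\sup_{n\in\N}\gamma(G_n,d_H^2)<\Gamma\Big\}\Big)=1.
$$
\end{theorem}

One sequence serves for both theorems, and it is built in a single step. Take any $3$-regular classical expander $W$. On $V_W\times V_W$, join $(u,y)$ to $(v,y)$ when $\{u,v\}\in E_W$, and join $(u,y)$ to $(y,u)$ when $u\neq y$. Then replace each vertex by a short cycle to make the degree $3$.

The main step is Proposition~\ref{prop:product}. It says that, at scales below the girth, a mapping from $W\times W$ into a graph nearly depends on only one of the two variables. The edges that exchange the coordinates then force the mapping to be nearly constant. To prove the proposition, we join two mappings $f,h$ of $W$ by the geodesics $[f(u),h(u)]$ and apply the classical Poincar\'e inequality of $W$ to the indicator functions of these geodesics. This shows that two mappings that are spread out and have short edges are either close or far apart, with a gap in between. The slices of a mapping of $W\times W$ therefore fall into separated clusters, and by expansion one cluster contains most of them.

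Beyond the existence of classical expanders, the proof uses only Cheeger's inequality, Berestovski\u{\i}'s theorem on cones, the pairing model and the diameter of a random regular graph.

\medskip
\noindent{\bf Previous work.} The graphs of~\cite{MN15} come from a zigzag iteration~\cite{RVW02,MN14}, which is controlled by a nonlinear spectral calculus based on martingales in Hadamard spaces~\cite{MN13}. That proof also requires embeddings of sparse graphs and of cones into $L_1$, and a decomposition of the cone over a random graph. Eskenazis, Mendel and Naor~\cite{EMN25} extended the method to the exponent $p=1$, and asked for a combinatorial proof. Altschuler, Dodos, Tikhomirov and Tyros~\cite{ADTT25a} proved that random graphs $G_n$ satisfy Theorem~\ref{thm:2}, for every exponent $p\ge1$, and settled a related question of Kleinberg. They combine the $L_1$ embeddings of~\cite{MN15} with long-range expansion, random compression and a metric extrapolation theorem~\cite{ADTT25b}. Of these tools we need only one case of extrapolation, which has a proof of a few lines (Lemma~\ref{lem:square}). Our argument also covers $p=1$, and our graphs are explicit whenever $W$ is. It does not recover the result of~\cite{ADTT25a} about random $G_n$.

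Several of our steps are borrowed. Cones over graphs of large girth were used in this context by Gromov~\cite{Gro01,Gro03} and Kondo~\cite{Kon12}. The lower bound in Theorem~\ref{thm:1}, which is its easy half, is obtained as in~\cite{MN15} by deleting an edge from each short cycle. Choosing that edge at random is Karp's device~\cite{Kar89}, which also appears in~\cite{MN15}. Both stages of our construction are replacement products~\cite{Gro83,RVW02}. Indicators of geodesics give the standard embedding of a tree into $L_1$. Finally, Proposition~\ref{prop:product} resembles the superrigidity theorems for products of groups~\cite{Sha00,Mon06}, although it does not use them. To our knowledge, Proposition~\ref{prop:product} and Theorem~\ref{thm:3} are new.

\medskip
\noindent{\bf Roadmap.} Section~\ref{sec:prelim} contains background and the statements of two ingredients. Section~\ref{sec:main} deduces the theorems from them. The ingredients are proved in Section~\ref{sec:product} and Section~\ref{sec:random}.

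\section{Preliminaries}\label{sec:prelim}

\subsection{Poincar\'e inequalities}
Let $G$ be a regular graph. Since $|s-t|=\int_\R|\1_{\{s>r\}}-\1_{\{t>r\}}|\,dr$, the constant $\gamma(G,d_\R)$ is determined by $\{0,1\}$-valued functions, so it measures edge expansion. Integrating once more extends the inequality to functions with values in any $L_1$ space. Hence, if $X$ has at least two points,
\begin{equation}\label{eq:L1}
\gamma(G,d_{L_1})=\gamma(G,d_\R)\le\gamma(G,d_X).
\end{equation}
In this notation, Cheeger's inequality (see~\cite{HLW06}) gives
\begin{equation}\label{eq:cheeger}
\gamma(G,d_\R)\le\gamma(G,d_\R^2)\le 8\gamma(G,d_\R)^2.
\end{equation}

The next lemma lets us work with $p=1$ throughout. Comparisons of this kind go back to Matou\v{s}ek~\cite{Mat97}; for general metric spaces see~\cite{ADTT25b}.

\begin{lemma}\label{lem:square}
Every regular graph $G$ and every metric space $X$ with at least two points satisfy $\gamma(G,d_X^2)\le9\gamma(G,d_X)^2$.
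\end{lemma}

\begin{proof}
Write $\gamma=\gamma(G,d_X)$. Given $f:V_G\to X$, put $\varphi(u,v)=d_X(f(u),f(v))$ and $\mathcal E=\E_{u\sim v}\,\varphi(u,v)^2$. By Cauchy--Schwarz, $(\E_{u,v}\,\varphi)^2\le\gamma^2\mathcal E$. Each function $\varphi(\cdot,v)$, and also the function $v\mapsto\E_u\varphi(u,v)$, changes along an edge $\{y,z\}$ by at most $\varphi(y,z)$. By~\eqref{eq:L1} and~\eqref{eq:cheeger}, each of these functions has variance at most $\frac12\gamma(G,d_\R^2)\mathcal E\le4\gamma^2\mathcal E$. Therefore
\[
\E_{u,v}\,\varphi^2=(\E_{u,v}\,\varphi)^2+\E_v\Var_u\varphi+\Var_v\E_u\varphi\le9\gamma^2\mathcal E.\qedhere
\]
\end{proof}

\subsection{Metric graphs and their Euclidean cones}\label{sec:cones}
A \emph{metric graph} $Y$ is a disjoint union of possibly infinitely many finite graphs, whose edges are realized as intervals of positive length. We assume that it has at least one edge. It carries the length measure and the path distance $d_Y$, which is infinite between different components. Its \emph{girth} is the infimum of the lengths of its cycles. If the perimeter of a geodesic triangle is less than the girth, then the union of its sides contains no cycle. Such a triangle is therefore a (possibly degenerate) tripod.

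The Euclidean cone $\cone(Y)$ is $[0,\infty)\times Y$, with $\{0\}\times Y$ collapsed to a point, under the metric
\begin{equation}\label{eq:cone}
d_{\cone(Y)}\big((s,x),(t,w)\big)^2=(s-t)^2+4st\sin^2\Big(\tfrac12\min\{d_Y(x,w),\pi\}\Big).
\end{equation}
By Berestovski\u{\i}'s theorem, the cone over a complete $CAT(1)$ space is a Hadamard space~\cite[I.5.9 and II.3.14]{BH99}. A metric graph of girth at least $2\pi$ is complete, and it is $CAT(1)$ because its triangles of perimeter less than $2\pi$ are tripods. So its cone is a Hadamard space.

\begin{lemma}\label{lem:cone}
Let $G$ be a regular graph, $Y$ a metric graph and $X=\cone(Y)$. If $K\ge1$ and $\gamma(G,\min\{d_Y,\pi\})\le K$, then $\gamma(G,d_X)\le7K^2$.
\end{lemma}

\begin{proof}
Let $f(v)=(s_v,x_v)$ be a mapping from $V_G$ to $X$, and put $\mathcal E=\E_{u\sim v}\,d_X(f(u),f(v))$. Set $s=\E_vs_v$ and $h(v)=(s,x_v)$. Since $|s_u-s_v|\le d_X(f(u),f(v))$, it follows from~\eqref{eq:L1} that
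$$
\E_v\,d_X\big(f(v),h(v)\big)=\E_v|s_v-s|\le\E_{u,v}|s_u-s_v|\le K\mathcal E.
$$
Thus replacing $f$ by $h$ changes each of the two averages in~\eqref{eq:gamma}, with $p=1$, by at most $2K\mathcal E$. By~\eqref{eq:cone}, the distance $d_X(h(u),h(v))$ equals $s\min\{d_Y(x_u,x_v),\pi\}$ up to a factor in $[2/\pi,1]$. So $h$ satisfies the Poincar\'e inequality with constant $\pi K/2$, and
\[
\E_{u,v}\,d_X\big(f(u),f(v)\big)\le2K\mathcal E+\frac{\pi K}{2}(\mathcal E+2K\mathcal E)\le7K^2\mathcal E.\qedhere
\]
\end{proof}

\subsection{The square of an expander}
The following proposition is proved in Section~\ref{sec:product}.

\begin{proposition}\label{prop:product}
Let $W$ be a regular graph on a vertex set $V$, with $\gamma(W,d_\R)\le\kappa$ for some $\kappa\in[1,\infty)$. Let $Y$ be a metric graph of girth at least $g\in(0,\infty)$, and write $\delta=\min\{d_Y,g\}$. For $F:V\times V\to Y$ define
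\begin{align*}
A_1&\eqdef\E_y\E_{u,v}\,\delta\big(F(u,y),F(v,y)\big),& a_1&\eqdef\E_y\E_{u\sim v}\,\delta\big(F(u,y),F(v,y)\big),\\
A_2&\eqdef\E_u\E_{y,z}\,\delta\big(F(u,y),F(u,z)\big),& a_2&\eqdef\E_u\E_{y\sim z}\,\delta\big(F(u,y),F(u,z)\big).
\end{align*}
Then $\min\{A_1,A_2\}\le342\kappa^2(a_1+a_2)$.
\end{proposition}

\subsection{Random regular graphs}
All that we need about random graphs is the following standard lemma, which is proved in Section~\ref{sec:random}.

\begin{lemma}\label{lem:random}
Fix $d\ge3$, put $k=\lfloor\frac1{12}\log_dn\rfloor$, and call a cycle \emph{short} if its length is less than $k$. With probability tending to $1$ as $n\to\infty$, a graph $H$ sampled from $\mathcal G_{n,d}$ has the following properties.
\begin{enumerate}
\item[(a)] There are at most $\sqrt n$ short cycles.
\item[(b)] No two distinct short cycles share an edge.
\item[(c)] $H$ is connected and $\diam(H)\le24k$.
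\end{enumerate}
\end{lemma}

\section{Proof of Theorem~\ref{thm:1} and Theorem~\ref{thm:2}}\label{sec:main}

\subsection{A stronger theorem}
Both theorems follow from a deterministic statement, in which the target graph may have any size, degrees and diameter.

\begin{theorem}\label{thm:3}
There are a universal constant $K\ge1$ and $3$-regular graphs $\{G_n\}_{n=1}^\infty$ satisfying~\eqref{eq:sizes} such that for every $g\in(0,\infty)$ and every metric graph $Y$ of girth at least $g$,
$$
\sup_{n\in\N}\gamma\big(G_n,\min\{d_Y,g\}\big)\le K.
$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Consider all pairs $(L,k)$, where $k\ge3$ is an integer and $L$ is a graph on an initial segment of $\N$ with no cycle of length less than $k$. For each pair take a copy of $L$ whose edges have length $2\pi/k$, and let $Y$ be the disjoint union of these copies. The girth of $Y$ is at least $2\pi$, so $X=\cone(Y)$ is a Hadamard space. Theorem~\ref{thm:3} with $g=\pi$, Lemma~\ref{lem:cone} and Lemma~\ref{lem:square} give $\sup_n\gamma(G_n,d_X^2)\le9(7K^2)^2$.

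Now fix $d\ge 3$, let $n$ be large, and let $H$ and $k$ be as in Lemma~\ref{lem:random}. Delete one edge from each short cycle of $H$ to obtain a graph $L$. Define $f:V_H\to X$ by $f(v)=(1,v)$, where $v$ is viewed as a point of the copy indexed by $(L,k)$. By~\eqref{eq:cone},
$$
d_X\big(f(u),f(v)\big)=2\sin\Big(\pi\min\Big\{\frac{d_L(u,v)}k,\frac12\Big\}\Big).
$$
This equals $2$ when $d_L(u,v)\ge k$. A ball of radius $k$ in $L$ has at most $d^{k+1}\le n/2$ vertices, so $\E_{u,v}\,d_X(f(u),f(v))^2\ge2$. On the other hand, at most $\sqrt n$ edges were deleted, so the average over the edges of $H$ satisfies
$$
\E_{u\sim v}\,d_X\big(f(u),f(v)\big)^2\le\frac{4\pi^2}{k^2}+\frac{4\sqrt n}{dn/2}\le\frac{40}{k^2}.
$$
Hence $\gamma(H,d_X^2)\ge k^2/20\ge(\log_dn)^2/3000$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $H$ and $k$ be as in Lemma~\ref{lem:random}, with $m$ in place of $n$. Delete a uniformly random edge from each short cycle of $H$. The resulting random graph $L$ has girth at least $k$. By~(b), each short cycle loses exactly one edge. So an edge $\{x,w\}$ on a short cycle of length $j$ satisfies
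$$
\E_L\,d_L(x,w)\le\Big(1-\frac1j\Big)+\frac{j-1}{j}\le2.
$$
The other edges of $H$ are never deleted. Summing along shortest paths gives $\E_L\,d_L\le2d_H$. Since $d_L\ge d_H$, it follows from~(c) that
$$
\forall\,x,w\in V_H,\qquad\frac{d_H(x,w)}{24}\le\E_L\min\{d_L(x,w),k\}\le2d_H(x,w).
$$
Given $f:V_{G_n}\to V_H$, apply Theorem~\ref{thm:3} to each $L$, with unit edge lengths and $g=k$, and average the resulting inequalities over $L$. This yields $\gamma(G_n,d_H)\le48K$ for every $n$. By Lemma~\ref{lem:square}, any $\Gamma>9(48K)^2$ is as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:3}}\label{sec:construction}
There is a universal $\kappa\ge1$ such that for every large even $N$ some $3$-regular graph $W$ on $N$ vertices satisfies $\gamma(W,d_\R)\le\kappa$; this is the existence of classical expanders~\cite{Bol88}. Write $V=V_W$. Let $Q$ be the graph on $V\times V$ whose edges are
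$$
\{(u,y),(v,y)\}\quad\text{for }\{u,v\}\in E_W,\ y\in V,\qquad\text{and}\qquad\{(u,y),(y,u)\}\quad\text{for }u\ne y.
$$
Its degrees are $3$ on the diagonal and $4$ elsewhere. Replace each vertex $q$ of $Q$ by a cycle $C_q$ with $\deg(q)$ vertices, and attach the edges at $q$ to distinct vertices of $C_q$. We obtain a $3$-regular graph $G$ with $4N^2-N$ vertices. As $N$ runs over the large even integers, these graphs satisfy~\eqref{eq:sizes}. It remains to prove that $\gamma(G,\delta)\lesssim\kappa^2$, where $\delta=\min\{d_Y,g\}$.

First take any $F:V\times V\to Y$. Use the notation of Proposition~\ref{prop:product}, and put
$$
\sigma\eqdef\E_{u,y}\,\delta\big(F(u,y),F(y,u)\big).
$$
The triangle inequality along $(u,y),(y,u),(z,u),(u,z)$ gives $a_2\le a_1+2\sigma$ and $A_2\le A_1+2\sigma$. By symmetry, $A_1\le A_2+2\sigma$. So Proposition~\ref{prop:product} implies that, for independent uniform $q,r\in V\times V$,
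\begin{equation}\label{eq:Q}
\E_{q,r}\,\delta\big(F(q),F(r)\big)\le A_1+A_2\le2\min\{A_1,A_2\}+2\sigma\lesssim\kappa^2(a_1+\sigma).
\end{equation}

Now take $f:V_G\to Y$, and let $\mathcal E$ be the average of $\delta(f(i),f(j))$ over $\{i,j\}\in E_G$. Let $F(q)$ be the value of $f$ at some vertex of $C_q$, and let $\ell_q$ be the sum of $\delta(f(i),f(j))$ over the edges of $C_q$. Then $\E_q\ell_q\lesssim\mathcal E$, and
\begin{equation}\label{eq:clouds}
\forall\, i\in C_q,\ \forall\, j\in C_r,\qquad\big|\delta\big(f(i),f(j)\big)-\delta\big(F(q),F(r)\big)\big|\le\ell_q+\ell_r.
\end{equation}
Summing~\eqref{eq:clouds} over the edges of $G$ that come from $Q$ gives $a_1+\sigma\lesssim\mathcal E$. Each $C_q$ has $3$ or $4$ vertices, so averaging~\eqref{eq:clouds} over all pairs and using~\eqref{eq:Q} gives
$$
\E_{i,j}\,\delta\big(f(i),f(j)\big)\lesssim\E_{q,r}\,\delta\big(F(q),F(r)\big)+\E_q\ell_q\lesssim\kappa^2\mathcal E.
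$$
This proves Theorem~\ref{thm:3}.\qed

\begin{remark}
The geometric refinements recorded in~\cite[Theorem~4.1]{MN15} can be obtained as well.

(i) One may use two mappings $f,h$ in~\eqref{eq:gamma}, with $d_X(f(u),h(v))^2$ on both sides. To do so, replace each vertex of $G$ by a triangle; the argument using~\eqref{eq:clouds} shows that Theorem~\ref{thm:3} remains true. If $v,v',v''$ is such a triangle, the path $f(v),h(v'),f(v''),h(v)$ shows that $\E_v\,d_X(f(v),h(v))^2\lesssim\E_{u\sim v}\,d_X(f(u),h(v))^2$. This reduces the inequality for two mappings to the inequality for one.

(ii) In Theorem~\ref{thm:2}, the target may include the edges of $H$ as unit intervals. Cut each short cycle at a uniformly random point instead of deleting an edge. A geodesic that meets a short cycle of length $j$ in a set of length $t$ is cut there with probability $t/j$, and the detour costs at most $j$. The rest of the proof is the same.

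(iii) The space $X$ contains a $3$-regular classical expander sequence with bounded distortion. Indeed, apply $v\mapsto(1,v)$, with $k$ equal to the girth, to $3$-regular expanders whose girth is comparable to their diameter, such as those of~\cite{Mor94}.
\end{remark}

\section{Mappings of expanders into graphs of large girth}\label{sec:product}

Here we prove Proposition~\ref{prop:product}. Fix $W$, $V$ and $\kappa$ as in its statement.

\subsection{A gap between mappings}
Let $Y$ be a metric graph of girth at least $3$, and write $\rho=\min\{d_Y,1\}$. Points $x,w\in Y$ with $\rho(x,w)<1$ are joined by a unique geodesic $[x,w]$. Define $\Phi:Y\times Y\to L_1(Y)$ by
$$
\Phi(x,w)\eqdef\big(1-\rho(x,w)\big)\1_{[x,w]},
$$
with $\Phi(x,w)=0$ when $\rho(x,w)=1$. The function $\Phi(x,w)$ vanishes outside the open unit ball around $x$, and
\begin{equation}\label{eq:norm}
\|\Phi(x,w)\|_1=\rho(x,w)\big(1-\rho(x,w)\big)\le\tfrac14.
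\end{equation}

\begin{lemma}\label{lem:Phi}
All $x,x',w,w'\in Y$ satisfy $\|\Phi(x,w)-\Phi(x',w')\|_1\le\rho(x,x')+\rho(w,w')$.
\end{lemma}

\begin{proof}
Since $\Phi$ is symmetric, it suffices to treat $x=x'$. By~\eqref{eq:norm} we may assume that $\rho(w,w')<1$. Write $s=\rho(x,w)$ and $t=\rho(x,w')$, and assume that $s\le t$. Note that $t-s\le\rho(w,w')$. If $t=1$, the norm to be bounded is $s(1-s)\le t-s$, and we are done. If $t<1$, the triangle $x,w,w'$ has perimeter less than $3$, so it is a tripod. Hence $\|\1_{[x,w]}-\1_{[x,w']}\|_1=\rho(w,w')$, and
\begin{align*}
\|\Phi(x,w)-\Phi(x,w')\|_1&=\big\|(t-s)\1_{[x,w]}+(1-t)\big(\1_{[x,w]}-\1_{[x,w']}\big)\big\|_1\\
&\le(s+1-t)\rho(w,w')\le\rho(w,w').\qedhere
\end{align*}
\end{proof}

For $f,h:V\to Y$ define
\begin{align*}
D(f,h)&\eqdef\E_u\,\rho\big(f(u),h(u)\big),\\
b(f)&\eqdef2\kappa\,\E_{u\sim v}\,\rho\big(f(u),f(v)\big)+\Prob_{u,v}\big[d_Y(f(u),f(v))<2\big].
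\end{align*}
Thus $D$ is a metric with values in $[0,1]$, and $b(f)$ is small when $f$ has short edges and is spread out. The next lemma says that the distance between two such mappings is close to $0$ or close to $1$.

\begin{lemma}\label{lem:gap}
All $f,h:V\to Y$ satisfy $D(f,h)\big(1-D(f,h)\big)\le b(f)+b(h)$.
\end{lemma}

\begin{proof}
Write $\rho_u=\rho(f(u),h(u))$ and $\Phi_u=\Phi(f(u),h(u))$. If $d_Y(f(u),f(v))\ge2$, then $\Phi_u$ and $\Phi_v$ have disjoint supports, so $\rho_u(1-\rho_u)=\|\Phi_u\|_1\le\|\Phi_u-\Phi_v\|_1$. Consequently, all $u,v\in V$ satisfy
\begin{equation}\label{eq:pointwise}
\rho_u(1-\rho_v)\le|\rho_u-\rho_v|+\|\Phi_u-\Phi_v\|_1+\1_{\{d_Y(f(u),f(v))<2\}}.
\end{equation}
Average~\eqref{eq:pointwise} over independent $u,v$. The left side becomes $D(f,h)(1-D(f,h))$. By~\eqref{eq:L1}, the average of each of the first two terms on the right is at most $\kappa$ times its average over the edges of $W$. By the triangle inequality and Lemma~\ref{lem:Phi}, each of these terms is at most $\rho(f(u),f(v))+\rho(h(u),h(v))$. So the right side averages to at most $b(f)+b(h)$.
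\end{proof}

\subsection{Proof of Proposition~\ref{prop:product}}
We may assume that $\min\{A_1,A_2\}>0$. After multiplying $g$ and all the edge lengths of $Y$ by a common factor, we may assume that $\min\{A_1,A_2\}=4$. Since $\delta\le g$, this forces $g\ge4$. So Lemma~\ref{lem:gap} applies, $\rho\le\delta$, and $\delta<2$ if and only if $d_Y<2$. Write $a=a_1+a_2$. Our goal is to prove that $342\kappa^2a\ge4$.

We first show that $F$ is spread out in both directions. The function $\varphi(u,v,y)=\delta(F(u,y),F(v,y))$ on $V^3$ has mean $A_1\ge4$. When $u$, $v$ or $y$ moves along a random edge of $W$, the mean absolute change of $\varphi$ is at most $a_1$, $a_1$ or $2a_2$, respectively. Resample the three variables one at a time, and apply the scalar Poincar\'e inequality of $W$ in each. This gives
$$
\E|\varphi-A_1|\le\E\big|\varphi(u,v,y)-\varphi(u',v',y')\big|\le\kappa(a_1+a_1+2a_2)=2\kappa a,
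$$
where all six vertices are independent. By Markov's inequality, and by the same argument with the coordinates exchanged,
\begin{align}
\Prob_{u,v,y}\big[d_Y(F(u,y),F(v,y))<2\big]&\le\kappa a,\label{eq:rows}\\
\Prob_{u,y,z}\big[d_Y(F(u,y),F(u,z))<2\big]&\le\kappa a.\label{eq:columns}
\end{align}

Next, we cluster the slices $f_y=F(\cdot,y)$. By~\eqref{eq:rows} we have $\E_y\,b(f_y)\le3\kappa a$. Call $y\in V$ \emph{good} if $b(f_y)<1/9$, and \emph{bad} otherwise. The proportion of bad vertices is at most $27\kappa a$. By Lemma~\ref{lem:gap},
\begin{equation}\label{eq:dichotomy}
y,z\text{ are good}\quad\implies\quad D(f_y,f_z)<\tfrac13\quad\text{or}\quad D(f_y,f_z)>\tfrac23.
\end{equation}
By~\eqref{eq:dichotomy} and the triangle inequality, the condition $D(f_y,f_z)<1/3$ defines an equivalence relation on the good vertices. Partition $V$ into its equivalence classes and the bad singletons, and let $P(y)$ be the part that contains $y$.

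If $P(y)\ne P(z)$, then one of $y,z$ is bad or $D(f_y,f_z)>2/3$. Since $\E_{y\sim z}\,D(f_y,f_z)\le a_2$, it follows that
$$
\Prob_{y\sim z}\big[P(y)\ne P(z)\big]\le54\kappa a+\tfrac32a_2\le56\kappa a.
$$
Apply~\eqref{eq:L1} to a mapping that sends the parts to distinct coordinate vectors of $\ell_1$. We obtain $\Prob_{y,z}[P(y)\ne P(z)]\le56\kappa^2a$. Whenever $P(y)=P(z)$ we have $D(f_y,f_z)<1/3$, and therefore
$$
1-\kappa a\stackrel{\eqref{eq:columns}}{\le}\E_{y,z}\,D(f_y,f_z)\le\tfrac13+56\kappa^2a.
$$
Hence $57\kappa^2a\ge2/3$, which is the desired inequality.\qed

\section{Short cycles in random regular graphs}\label{sec:random}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
By Bollob\'as and Fernandez de la Vega~\cite{BF82}, with probability tending to $1$ the graph $H$ is connected and has diameter $(1+o(1))\log_{d-1}n$. Since $\log_{d-1}n\le1.6\log_dn$ and $24k=(2-o(1))\log_dn$, this gives~(c).

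For (a) and (b) we use the pairing model, in which each vertex receives $d$ half-edges and these are matched uniformly at random. The probability that the resulting multigraph is simple tends to $e^{-(d^2-1)/4}>0$, and conditioned on this event its law is $\mathcal G_{n,d}$; see~\cite[Section~2]{Wor99}. So it suffices to show that (a) and (b) fail with probability $o(1)$ in the pairing model, counting only cycles of length at least $3$. For large $n$, a given simple graph with $j\le2k$ edges is present with probability at most
$$
\frac{d^{2j}}{(dn-1)(dn-3)\cdots(dn-2j+1)}\le\Big(\frac{2d}n\Big)^j.
$$
The expected number of short cycles is therefore at most $\sum_{j<k}(2d)^j\le(2d)^k\le n^{1/6}$. Markov's inequality gives~(a).

If two distinct short cycles share an edge, then their union contains a cycle of length $i<k$ together with a path of length $j<k$ that meets this cycle exactly in its two endpoints. Such a graph has $i+j-1$ vertices and $i+j$ edges. For given $i,j$, there are at most $kn^{i+j-1}$ such graphs with vertices in $\{1,\ldots,n\}$. So (b) fails with probability at most $k^3(2d)^{2k}/n\le k^3n^{-2/3}=o(1)$.
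\end{proof}

\end{document}
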